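\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Shortcuts in shadows and the signature of positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{signature, canonical genus, positive knot, shadow,
Taniyama's partial order}

\begin{document}

\begin{abstract}
Stoimenow proved that the least signature of a positive knot of genus
at least $n$ is attained on a finite, algorithmically constructible set
of knots. We give a short proof by counting Seifert circles. It shows
that diagrams with at most $24n-18$ crossings suffice. The same
argument covers the Tristram--Levine signatures and Stoimenow's finite
domination theorem for Taniyama's partial order.
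\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{The growth of the signature}

A knot is \emph{positive} if all crossings in one of its diagrams are
positive. We normalize the signature $\sigma$ so that the positive
trefoil has $\sigma=2$. Non-trivial positive knots then have
$\sigma>0$, by work of Rudolph \cite{Ru} for closed positive braids
and of Cochran and Gompf \cite{CG} in general; see also Przytycki and
Taniyama \cite{PT}. Stoimenow conjectured that on positive knots
$\sigma$ tends to infinity with the genus $g$, and proved this for
closed positive braids \cite{StB}. Baader, Dehornoy and Liechti
\cite{BDL} settled the conjecture by showing $\sigma\ge g/12$. For
closed positive braids, Greene and Liechti \cite{GrL} obtained a
better linear bound.

These estimates leave open the exact value of
\[
\mu(n)=\min\{\,\sigma(K) : K\text{ a positive knot},\ g(K)\ge n\,\}.
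\]
The main result of Stoimenow's paper \cite{St} reduces the
determination of each $\mu(n)$ to a finite computation. Our purpose is
to prove that result more simply.

\subsection{Statement of main result}

\begin{theorem}[{Stoimenow \cite[Theorem 1.3]{St}}]\label{main}
For every $n>1$ there is a set $C_n$ of positive knots such that
\begin{enumerate}
\item $C_n$ is finite, and an algorithm constructs it from $n$;
\item for every $\sigma\in2\mathbb N$, a positive knot $K$ with
$g(K)\ge n$ and $\sigma(K)\le\sigma$ exists if and only if some
$K\in C_n$ has $\sigma(K)\le\sigma$.
\end{enumerate}
\end{theorem}

We show that one can take, also for $n=1$,
\begin{equation}\label{Cn}
C_n=\left\{\begin{array}{c}
\text{knots having a positive diagram of genus at least $n$}\\
\text{with at most $24n-18$ crossings}
\end{array}\right\}.
\end{equation}

\subsection{Earlier proofs}

The proof in \cite{St} repeatedly takes a shortest arc of the diagram
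that can be rerouted to an arc with one crossing. A long analysis of
the regions along this arc, the Curve length lemma, bounds its length.
The loss of genus is then controlled by Bennequin's inequality and by
a bound on the crossing number of genus generators, which relies on
Hirasawa's algorithm.

A second proof, the shortest we know of, can be extracted from
\cite[Section 3]{BDL}. There it is shown that a reduced positive
diagram has at most $24\sigma$ crossings once all genus-preserving
clasp resolutions have been made. Since $\mu(n)\le 2n$, diagrams with
at most $48n$ crossings suffice. That argument uses the
Gordon--Litherland formula \cite{GL}, an estimate of the Goeritz forms
of both checkerboard surfaces, and the four color theorem (or the five
color theorem, with a worse constant). It is specific to the classical
signature.

\subsection{Overview of the proof}

We keep Stoimenow's plan of simplifying a diagram by rerouting a
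shortest arc. However, we reroute to an arc with \emph{no} crossing,
an option that is mentioned and set aside in \cite[Section 1.4]{St},
and we read off the new genus directly from the Seifert circles.

In a diagram with $c$ crossings, any region with at least four edges
yields a removable arc with $\ell\le c/2$ crossings. If the diagram is
reduced and has no clasp, all its Seifert circles have valence at
least three. Apart from the circle through the new arc, a circle of
smaller valence can appear only where the removed arc crossed it at
least twice. This leads to the estimate
\[
6g'\ \ge\ c-\tfrac32\ell\ \ge\ c/4
\]
for the new genus $g'$. It is the one new ingredient
(Lemma~\ref{short}), and it replaces the tools of both proofs above.
Diagrams with clasps are handled by a familiar count of Seifert
circles of valence two, versions of which appear in \cite{Br,BDL};
compare also \cite{StG,STV}. About genus and signature we use only the
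two classical facts in Section~\ref{facts}.

\section{General preliminaries}

\subsection{Shadows and Seifert circles}

A \emph{shadow} $P$ is an oriented knot diagram on $S^2$ with the
crossing information forgotten. If $P$ has $c=c(P)>0$ crossings, it is
a connected $4$-valent graph with $2c$ edges and $c+2$ regions. By the
checkerboard coloring, each edge bounds two different regions. A
region with one edge is a \emph{monogon}, and one with two edges is a
\emph{bigon}. A crossing is \emph{nugatory} if deleting this point
disconnects $P$, and $P$ is \emph{reduced} if it has no such crossing.

Smoothing all crossings according to the orientation gives the
$s=s(P)$ \emph{Seifert circles} of $P$. Each crossing joins two
different circles. The \emph{valence} $|S|$ of a circle $S$ is the
number of crossings attached to it. The \emph{genus} of $P$ is the
integer $g(P)=(c-s+1)/2$. Since the valences sum to $2c$,
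\begin{equation}\label{count}
6g(P)=c(P)+3+\sum_S\bigl(|S|-3\bigr).
\end{equation}

A side of a Seifert circle on which no crossing is attached is a
region of $P$, because $P$ is connected. If exactly one crossing is
attached on a side, that crossing is nugatory. Hence:
\begin{enumerate}
\item[(S1)] A Seifert circle of valence one bounds a monogon.
\item[(S2)] In a reduced shadow with $c>0$, all valences are at least
two, and every Seifert circle of valence two bounds a bigon.
\end{enumerate}

\subsection{Minors}

The following notion is due to Taniyama \cite{Ta}; see also
\cite[Section 2]{PT}.

\begin{definition}
A shadow $P'$ is a \emph{minor} of $P$ if every knot that has a
diagram with shadow $P'$ also has a diagram with shadow $P$.
\end{definition}

This relation is reflexive and transitive. Each of the following three
standard moves turns a shadow into a minor.

\smallskip
(M1) \emph{Untwisting a nugatory crossing}, by turning over the part
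of the shadow on one side of it. Both $c$ and $s$ drop by one, so the
genus is unchanged.

\smallskip
(M2) \emph{Removing a bigon} from a reduced shadow, by the shadow of a
Reidemeister~II move. Here $c$ drops by two. If the two strands run
parallel, $s$ is unchanged. Otherwise the bigon is bounded by a
Seifert circle of valence two, whose crossings lead to circles $A$ and
$B$. The move deletes this circle; it merges $A$ and $B$ if $A\ne B$,
and splits $A$ in two if $A=B$. Thus the genus always drops by at most
one, and it is unchanged in the case $A\ne B$.

\smallskip
(M3) \emph{Taking a shortcut.} Let $\gamma$ be a subarc of the curve
$P$ without self-crossings, whose ends are interior points of two
edges of one region. Replace $\gamma$ by a simple arc $\delta$ joining
these ends inside that region, and call the result $P'$. To see that
$P'$ is a minor, take any diagram with shadow $P'$, keep its
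crossings, and let $\gamma$ pass over everything. Lifted to a sphere
above the rest of the knot, $\gamma$ and $\delta$ together bound a
disk. So the two diagrams represent the same knot.

\subsection{Genus and signature}\label{facts}

Let $K(P)$ be the knot represented by the positive diagram with shadow
$P$. Seifert's algorithm gives a surface of minimal genus on a
positive diagram (Cromwell \cite{Cr}), that is,
\begin{equation}\label{genus}
g(K(P))=g(P).
\end{equation}

Changing a positive crossing to a negative one does not increase the
signature (Murasugi \cite{Mu}, Giller \cite{Gi}). If $P'$ is a minor
of $P$, then $K(P')$ has a diagram with shadow $P$, and so arises from
the positive diagram of $K(P)$ by such changes. Therefore
\begin{equation}\label{mono}
\sigma(K(P'))\le\sigma(K(P))\qquad\text{if $P'$ is a minor of $P$.}
\end{equation}

\section{The shortcut lemma}

\begin{lemma}[Shortcut lemma]\label{short}
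Let $P$ be a reduced shadow with $c>6$ crossings and no bigon. Then
$P$ has a minor $P'$ with $c(P')<c$ and $g(P')\ge c/24$.
\end{lemma}

\begin{proof}
Number the edges $e_i$, $i\in\mathbb Z/2c$, in their order along the
curve. Let $\ell\ge1$ be the least integer such that some $e_i$ and
$e_{i+\ell}$ bound a common region; we may assume $i=0$. The average
number of edges of a region is $4c/(c+2)>3$, so some region has at
least four edges. Four of its edges divide $\mathbb Z/2c$ into four
intervals, whence
\[
\ell\le c/2 .
\]

Let $\gamma$ be the subarc from the midpoint of $e_0$ to the midpoint
of $e_\ell$. If $\gamma$ passed a crossing twice, the two edges along
which it arrives there would bound a common region. They lie among
$e_0,\dots,e_{\ell-1}$, which contradicts the choice of $\ell$. So
(M3) applies to $\gamma$. It replaces $\gamma$ by an arc $\delta$ and
gives a minor $P'$ with $c(P')=c-\ell$.

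Draw $\gamma$ on top of $P'$. Its interior crosses the edges of $P'$,
and hence the Seifert circles of $P'$, in $\ell$ points in total. Let
$S_0$ be the Seifert circle of $P'$ containing $\delta$. For any other
Seifert circle $S$ of $P'$, let $k(S)$ be the number of points of
$S\cap\gamma$. This number is even, because $\gamma\cup\delta$ is a
closed curve and $S$ misses $\delta$. We claim that
\begin{equation}\label{claim}
|S|-3\ \ge\ -\tfrac12\,k(S)\qquad\text{for all }S\ne S_0 .
\end{equation}

If $k(S)=0$, then $S$ is also a Seifert circle of $P$, with the same
valence. So $|S|\ge3$ by (S2).

If $k(S)\ge2$, it is enough to show $|S|\ge2$. We have $|S|\ne0$,
since $P'$ is connected and $S\ne S_0$. Suppose $|S|=1$. By (S1), $S$
bounds a monogon of $P'$. The simple arc $\gamma$ has its ends on
$S_0$, so it meets this monogon in a non-empty family of disjoint
chords. Each chord cuts off a disk not containing the corner of the
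monogon. An innermost such disk is a bigon of $P$, contrary to
assumption. This proves \eqref{claim}.

Now \eqref{count} for $P'$, together with \eqref{claim} and
$\sum_{S\ne S_0}k(S)\le\ell$, gives
\[
6g(P')=(c-\ell)+|S_0|+\sum_{S\ne S_0}\bigl(|S|-3\bigr)
\ \ge\ c-\frac{3\ell}{2}\ \ge\ \frac c4 .\qedhere
\]
\end{proof}

\section{Crossing number bound}

\begin{theorem}\label{bound}
Let $n\ge1$. Every shadow of genus at least $n$ has a minor of genus
at least $n$ with at most $24n-18$ crossings.
\end{theorem}

\begin{proof}
Among the minors of genus at least $n$, choose one, $P$, with the
least number $c$ of crossings. By transitivity, every minor of $P$
with fewer crossings has genus at most $n-1$. In particular $P$ is
reduced, by (M1).

Suppose first that $P$ has no bigon. Then either $c\le6$, or
Lemma~\ref{short} gives $c/24\le n-1$. In both cases $c\le24n-18$.

Suppose now that $P$ has a bigon. Its removal lowers the genus by at
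most one, so $g(P)=n$. We claim that no crossing joins two Seifert
circles $X$ and $Y$ of valence two. If one did, the other crossing of
$X$ could not lead to $Y$ as well, for then connectedness would give
$c=s=2$ and $g(P)=\frac12$. By (S2) and (M2), we could therefore
remove the bigon bounded by $X$ without changing the genus,
contradicting the choice of $P$.

It follows that at most $c/2$ Seifert circles have valence two. All
others have valence at least three, so \eqref{count} gives
$6n\ge c+3-c/2$. Thus $c\le12n-6\le24n-18$.
\end{proof}

\section{Applications}

\subsection{Proof and extension of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
As in \eqref{Cn}, let $C_n$ consist of the knots $K(P)$ with
$g(P)\ge n$ and $c(P)\le24n-18$.

(1) For each $c\le24n-18$, take $c$ vertices, each with four
cyclically ordered half-edges, and list the finitely many pairings of
these half-edges. The shadows are given by those pairings that form a
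single closed curve, going straight through each vertex, and have
$c+2$ regions. Orient them in both ways, count Seifert circles, and
output the positive diagrams of those with genus at least $n$. This
finite list represents exactly the knots of $C_n$.

(2) By \eqref{genus}, every member of $C_n$ is a positive knot of
genus at least $n$. This gives one implication. Conversely, let
$K=K(P)$ be a positive knot with $g(K)\ge n$ and
$\sigma(K)\le\sigma$. Then $g(P)\ge n$, so Theorem~\ref{bound}
provides a minor $P'$ of $P$ with $K(P')\in C_n$. By \eqref{mono},
$\sigma(K(P'))\le\sigma(K)\le\sigma$.
\end{proof}

The signature entered only through \eqref{mono}. So the same proof
gives the extension to other invariants noted in
\cite[Section 5.1]{St}.

\begin{corollary}
Let $v$ be a real-valued knot invariant that does not increase when
any set of crossings of a positive diagram is switched. Then $v$ has a
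minimum on the positive knots of genus at least $n$, and attains it on
$C_n$. \qed
\end{corollary}

The Tristram--Levine signatures satisfy this hypothesis; see for
example \cite[Section 2]{BDL}.

\begin{remark}
Our set $C_n$ differs from the one in \cite{St}, which consists of the
positive generators of genus between $n$ and
$g_n=\lfloor(221n-323)/41\rfloor$. Their diagrams have up to
$10g_n-7$ crossings, asymptotically about $54n$. Our bound on the
crossing number is smaller for $n\ge3$, but we do not claim that all
knots in our set have genus at most $g_n$. Nor does our argument
reprove the growth of $\mu(n)$ established in \cite{BDL}.
\end{remark}

\subsection{Partial orders of knots}

The \emph{canonical genus} of a knot is the least genus of the shadow
of any of its diagrams. Theorem~\ref{bound} and the definition of a
minor give the following at once.

\begin{corollary}\label{dom}
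Let $n\ge1$. Every diagram of a knot of canonical genus at least $n$
can be turned by crossing changes into a diagram of a knot in $C_n$.
\qed
\end{corollary}

By \eqref{genus}, the knots in $C_n$ themselves have canonical genus
at least $n$. So Corollary~\ref{dom} is the finite domination theorem
\cite[Theorem 5.6]{St} for Taniyama's order. If the given diagram is
positive, all the changes go from positive to negative. Hence every
positive knot of genus at least $n$ lies above a member of $C_n$ in
the order of Cochran and Gompf \cite{CG}, which recovers
\cite[Theorem 5.9]{St}.

\begin{thebibliography}{99}

\bibitem{BDL} S.~Baader, P.~Dehornoy, L.~Liechti, \emph{Signature and
concordance of positive knots}, Bull. London Math. Soc. 50 (2018)
166--173; arXiv:1503.01946.

\bibitem{Br} M.~Brittenham, \emph{Bounding canonical genus bounds
volume}, preprint (1998), arXiv:math/9809142.

\bibitem{CG} T.\,D.~Cochran, R.\,E.~Gompf, \emph{Applications of
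Donaldson's theorems to classical knot concordance, homology
$3$-spheres and property $P$}, Topology 27 (1988) 495--512.

\bibitem{Cr} P.\,R.~Cromwell, \emph{Homogeneous links}, J. London
Math. Soc. (2) 39 (1989) 535--552.

\bibitem{Gi} C.\,A.~Giller, \emph{A family of links and the Conway
calculus}, Trans. Amer. Math. Soc. 270 (1982) 75--109.

\bibitem{GL} C.\,McA.~Gordon, R.\,A.~Litherland, \emph{On the
signature of a link}, Invent. Math. 47 (1978) 53--69.

\bibitem{GrL} J.\,E.~Greene, L.~Liechti, \emph{On the signature of a
positive braid}, Ann. H. Lebesgue 7 (2024) 823--839.

\bibitem{Mu} K.~Murasugi, \emph{On a certain numerical invariant of
link types}, Trans. Amer. Math. Soc. 117 (1965) 387--422.

\bibitem{PT} J.\,H.~Przytycki, K.~Taniyama, \emph{Almost positive
links have negative signature}, J. Knot Theory Ramifications 19 (2010)
187--289; arXiv:0904.4130.

\bibitem{Ru} L.~Rudolph, \emph{Nontrivial positive braids have
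positive signature}, Topology 21 (1982) 325--327.

\bibitem{StG} A.~Stoimenow, \emph{Knots of genus one or on the number
of alternating knots of given genus}, Proc. Amer. Math. Soc. 129
(2001) 2141--2156.

\bibitem{St} A.~Stoimenow, \emph{Genus generators and the positivity
of the signature}, Algebr. Geom. Topol. 6 (2006) 2351--2393;
arXiv:0907.1038.

\bibitem{StB} A.~Stoimenow, \emph{Bennequin's inequality and the
positivity of the signature}, Trans. Amer. Math. Soc. 360 (2008)
5173--5199.

\bibitem{STV} A.~Stoimenow, V.~Tchernov, A.~Vdovina, \emph{The
canonical genus of a classical and virtual knot}, Geom. Dedicata 95
(2002) 215--225.

\bibitem{Ta} K.~Taniyama, \emph{A partial order of knots}, Tokyo J.
Math. 12 (1989) 205--229.

\end{thebibliography}

\end{document}
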